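\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title[Quartic non-vanishing without metaplectic forms]{Non-vanishing for quartic Hecke $L$-functions\\ without metaplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

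\begin{abstract}
Castillo, de Faveri, and Dunn proved that, for each fixed infinity type, a positive proportion of the quartic Hecke $L$-functions of squarefree modulus over $\Q(i)$ are non-zero at $s=\frac12$. We give a short proof based on quartic reciprocity, Poisson summation, and Hecke's functional equation. It uses neither metaplectic Eisenstein series nor the quartic large sieve. The necessary cancellation among Gauss sums comes from a mean square in which each sum is repeated many times.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Coates and Wiles \cite{CW77}, an elliptic curve over $\Q(i)$ with complex multiplication by $\Z[i]$ has rank $0$ if its central $L$-value is non-zero. Castillo, de Faveri, and Dunn applied this to the curves $E^{(q)}:y^2=x^3-qx$.

\begin{theorem}[Rank $0$, {\cite[Theorem 1.1]{CdFD26}}]\label{thm:elliptic}
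Among the squarefree $q\in\Z[i]$ ordered by norm, those with $E^{(q)}(\Q(i))\simeq\Z/2\Z$ have positive lower density.
\end{theorem}

This is a consequence of their main theorem. Put $\lambda=1+i$ and call $n\in\Z[i]$ \emph{primary} if $n\equiv1\pmod{\lambda^3}$. For primary $n$ and $\omega\in\Z$, let $\chi_n=(\frac{\cdot}{n})_4$ and $\xi(n)=(\ov n/|n|)^\omega$. Let $\cF$ be the set of squarefree $q\equiv1\pmod{\lambda^7}$. For $q\in\cF$, write $\nu_{q,\omega}$ for the primitive Hecke character with $\nu_{q,\omega}((n))=\chi_q(n)\xi(n)$ for primary $n$.

\begin{theorem}[Non-vanishing, {\cite[Theorem 1.2]{CdFD26}}]\label{thm:main}
There is an absolute constant $c>0$ such that, for all $\omega\in\Z$ and $X>X_0(\omega)$,
\[
\#\{q\in\cF: N(q)\le X,\ L(\tfrac12,\nu_{q,\omega})\ne0\}\ge c\,\#\{q\in\cF:N(q)\le X\}.
\]
\end{theorem}

We give a simpler proof of these theorems. Like the original, it compares two mollified moments. It differs in three ways.
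\begin{enumerate}
\item Cancellation in sums of quartic Gauss sums is proved directly. In \cite{CdFD26} it comes from Kubota's metaplectic Eisenstein series.
\item The second moment is only bounded from above, so the squarefree condition can be dropped by positivity. The quartic large sieve is then not needed.
\item The mollifier is fixed in advance and has a smooth weight. No twisted main terms have to be evaluated or optimized.
\end{enumerate}

\subsection{Related works}

\subsubsection{Fixed order characters}
Positive proportions of non-vanishing were obtained by Soundararajan \cite{Sou00} for quadratic characters, and by David, de Faveri, Dunn, and Stucky \cite{DdFDS24} for cubic characters. After \cite{CdFD26}, Diaconu, Ion, Pa\c{s}ol, and Popa \cite{DIPP26} used multiple Dirichlet series to treat every order $r\ge3$ over fields containing the $2r$-th roots of unity, with explicit proportions. The last three papers all depend on Kubota's theory \cite{Kub69} and on the large sieve inequalities of Heath-Brown \cite{HB00} or Blomer, Goldmakher, and Louvel \cite{BGL14}.

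\subsubsection{Sources of the method}
Our treatment of Gauss sums adapts two devices from the proofs of those inequalities. The first is Poisson summation inside a mean square \cite{HB95,HB00}. The second is the enlargement of a family by auxiliary factors. This goes back to Forti and Viola and to \cite{HB95}. The version closest to ours is that of Li \cite{Li24}, who multiplies by squares of primes because quadratic characters do not see them.

In de Faveri's large sieve \cite{dF26}, repetition at fourth powers causes a loss, which is unavoidable for general coefficients \cite{dFDH26}. Here the same repetition produces the saving. As we understand it, a similar use of perfect powers occurs in \cite{OAI26}, where the cubic theta function is an input.

The absorption argument in Lemma~\ref{lem:L} follows \cite{HB95}. The integral representation of the mollifier is the standard one for smooth sieve weights, as in \cite[Appendix D]{GT10}.

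\subsection{Results on moments}

For $0\ne h\in\Z[i]$ and primary $n$, set
\[
\psi_h(n)=\xi(n)\chi_n(h),\qquad L(s,\psi_h)=\sum_{n\text{ primary}}\frac{\psi_h(n)}{N(n)^s}.
\]
For $q\in\cF$, reciprocity shows that $L(s,\psi_q)$ is $L(s,\nu_{q,\omega})$ without its Euler factor at $\lambda$. The two therefore vanish together at $s=\frac12$.

Fix a smooth even $\phi\ge0$ supported in $[-1,1]$ with integral $1$, and let $P(x)=\int_x^\infty\phi$. Our mollifier is
\[
\cM(q)=\sum_{b\text{ primary}}\frac{\mu(b)P_b\,\psi_q(b)}{|b|},\qquad P_b=P\Big(\frac{\log N(b)}{\log M}\Big),\qquad M=X^{1/1000}.
\]
Thus $0\le P_b\le1$, and $P_b=0$ for $N(b)\ge M$. Fix also a non-zero smooth $F\ge0$ supported in $[\frac14,1]$.

\begin{prop}\label{prop:first}
There is an absolute constant $C_1>0$ such that for each $\omega$, as $X\to\infty$,
\[
\sum_{q\in\cF}F\Big(\frac{N(q)}X\Big)L(\tfrac12,\psi_q)\cM(q)=(C_1+o(1))X.
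\]
\end{prop}

\begin{prop}\label{prop:second}
There is an absolute constant $C_2$ such that for $X>X_0(\omega)$,
\[
\sum_{q\in\cF}F\Big(\frac{N(q)}X\Big)|L(\tfrac12,\psi_q)\cM(q)|^2\le C_2X.
\]
\end{prop}

These are proved in Sections~\ref{sec:first} and~\ref{sec:second} respectively. The theorems are deduced in Section~\ref{sec:end}.

\section{Conventions}

We write $N(z)=|z|^2$ and $e(z)=\exp(2\pi i\Re z)$ for $z\in\C$. The letters $a,b,d,f,j,m,n$ denote primary elements, and $p$ a primary prime. The letters $h,k,l,q,r$ denote arbitrary Gaussian integers. We write $n_1\sim n_2$ if $n_1/n_2$ is a fourth power.

Implied constants may depend on $\omega$, on $\ep>0$, on an arbitrary exponent $A>0$, and on the order of a derivative. Constants called \emph{absolute} depend at most on $\phi$ and $F$. A quantity is \emph{negligible} if it is $O(X^{-100})$.

We use the divisor bound freely. We also use that the number of $a\mid r^\infty$ with $N(a)\le Y$ is at most $Y^\ep\prod_{p\mid r}(1-N(p)^{-\ep})^{-1}\ll(YN(r))^\ep$.

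\section{Overview of the argument}

This section is only a sketch. It ignores weights and coprimality conditions.

\subsection{The mollified moments}
The approximate functional equation bounds $|L(\frac12,\psi_q)|$ by a Dirichlet polynomial of length about $\sqrt X$ which makes sense for every $q$. In the second moment we may therefore sum over all $q\in\Z[i]$ and apply Poisson summation. The zero frequency gives $O(X)$, and the others give $XM^{O(1)}$ if estimated trivially. It is then enough to save a small power in
\[
S(k)=\sum_{N(n)\approx Z}\xi(n)\gamma(n)\ov{\chi_n(k)},
\]
where $\gamma(n)$ is the normalized Gauss sum. The dual term in the first moment leads to the same sums, with $Z=X$ and an average over $N(k)\le\sqrt XM^{O(1)}$.

\subsection{Cancellation in Gauss sums}
Poisson summation in $k$ removes the Gauss sums from the mean square:
\[
\sum_{N(k)\le K}|S(k)|^2\approx KZ+\frac KZ\sum_{0<N(h)\le Z^2/K}\Big|\sum_{N(n)\approx Z}\psi_h(n)\Big|^2.
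\]
Apart from fourth powers $h$, the inner sums have square-root cancellation on average. For $K=Z^{2/3}$ the right side is therefore $O(Z^{2+\ep})$. But $S(j^4)\approx S(1)$, so the left side contains about $K^{1/4}=Z^{1/6}$ copies of $|S(1)|^2$. Hence $S(1)\ll Z^{11/12+\ep}$.

\subsection{Context and limitations}
Kubota's theory gives the better exponent $\frac34$ in place of $\frac{11}{12}$. We do not recover the asymptotic formula for the second moment found in \cite{CdFD26}, and our constant $c$ is very small. Neither point affects the statements of Theorems~\ref{thm:elliptic} and~\ref{thm:main}.

\section{Preliminaries}

\subsection{Quartic reciprocity}
The character $\chi_n$ modulo $n$ is primitive when $n$ is squarefree, and $\chi_{n_1}\ov{\chi_{n_2}}$ is principal exactly when $n_1\sim n_2$. Put $n^*=\chi_n(-1)n=\pm n$. The reciprocity law and its supplements \cite[Chapter 6]{Lem00} state that
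\begin{equation}\label{eq:rec}
\chi_n(m)=\chi_m(n^*),
\end{equation}
and that $\chi_n(i)=i^{(1-x)/2}$ and $\chi_n(\lambda)=i^{(x-y-1-y^2)/4}$ for $n=x+iy$. These last two values depend only on $n$ modulo $\lambda^7$, and both equal $1$ exactly when $n\equiv1\pmod{\lambda^7}$. If $\eta$ runs over the $16$ divisors of $\lambda^3$, associates included, it follows that
\begin{equation}\label{eq:detect}
\mathbf 1_{n\equiv1\pmod{\lambda^7}}=\frac1{16}\sum_\eta\ov{\chi_n(\eta)}.
\end{equation}

\subsection{Gauss sums}
For a character $\chi$ modulo $r$, let $\tau_r(k,\chi)=\sum_{x\bmod r}\chi(x)e(kx/r)$. As usual, $\tau_r(k,\chi)=\ov{\chi(k)}\tau_r(1,\chi)$ if $(k,r)=1$ or if $\chi$ is primitive, and in the latter case $|\tau_r(1,\chi)|=|r|$. For coprime moduli, the Chinese remainder theorem gives
\begin{equation}\label{eq:crt}
\tau_{rr'}(k,\chi\chi')=\chi(r')\chi'(r)\tau_r(k,\chi)\tau_{r'}(k,\chi').
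\end{equation}
For every $\chi$ we have
\begin{equation}\label{eq:taubound}
|\tau_r(k,\chi)|\le|r|\,|(k,r)|.
\end{equation}
Indeed, the left side is constant on the $\varphi(r/(k,r))\ge\varphi(r)/N((k,r))$ classes having the same gcd with $r$ as $k$, while $\sum_{k\bmod r}|\tau_r(k,\chi)|^2=N(r)\varphi(r)$.

Define
\[
\gamma(n)=\frac{\tau_n(1,\chi_n)}{|n|},\qquad g_k(n)=\xi(n)\gamma(n)\ov{\chi_n(k)}.
\]
If $p^2\mid n$, then $\chi_n$ has period $n/p$ and $\gamma(n)=0$. Thus $|\gamma(n)|=\mu^2(n)$. By \eqref{eq:rec}, the number $\chi_d(m)\chi_m(d)=\chi_m(dd^*)$ is real, so \eqref{eq:crt} gives
\begin{equation}\label{eq:twist}
g_k(dm)=g_k(d)\,g_{kdd^*}(m).
\end{equation}
This holds for all $d$ and $m$, since both sides vanish if $(d,m)\ne1$.

\subsection{Poisson summation}
For a Schwartz function $\Phi$ on $\C$, put $\widehat\Phi(u)=\int_\C\Phi(z)e(-uz)\,d^2z$. The Gaussian $\exp(-\pi N(z))$ is its own transform.

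\begin{lemma}\label{lem:poisson}
For any character $\chi$ modulo $r$ and any $Y>0$,
\[
\sum_q\chi(q)\Phi\Big(\frac q{\sqrt Y}\Big)=\frac Y{N(r)}\sum_k\tau_r(k,\chi)\widehat\Phi\Big(\frac{k\sqrt Y}r\Big).
\]
The term $k=0$ is $Y\widehat\Phi(0)\varphi(r)/N(r)$ if $\chi$ is principal, and $0$ otherwise. If $|\widehat\Phi(u)|\le B(1+|u|)^{-3}$, the other terms contribute $O(BN(r)^{1/2+\ep})$.
\end{lemma}

\begin{proof}
The identity is Poisson summation in each class modulo $r$. For the bound, group the $k\neq0$ by $r_0=(k,r)$. We have $\sum_{k\ne0}(1+x|k|)^{-3}\ll x^{-2}$ for all $x>0$, so by \eqref{eq:taubound} each group contributes $O(B|r|/|r_0|)$.
\end{proof}

\subsection{Hecke $L$-functions}
Let $\nu((x))=\chi(x)(\ov x/|x|)^\omega$ be a non-trivial Hecke character, with $\chi$ primitive modulo $r$. Hecke's theorem \cite[Theorem 3.8]{IK04} says that
\[
\Lambda(s,\nu)=(|r|/\pi)^s\,\Gamma(s+\tfrac{|\omega|}2)L(s,\nu)
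\]
is entire, is bounded in vertical strips, and satisfies
\begin{equation}\label{eq:fe}
\Lambda(s,\nu)=i^{-|\omega|}\Big(\frac{\ov r}{|r|}\Big)^\omega\frac{\tau_r(1,\chi)}{|r|}\Lambda(1-s,\ov\nu).
\end{equation}

Call $h\ne0$ \emph{exceptional} if it is the product of a unit, a power of $\lambda$, and a fourth power. There are $O(Q^{1/4})$ exceptional $h$ with $N(h)\le Q$. For any other $h$, reciprocity shows that $\psi_h$ is induced by a non-trivial $\nu$ as above, with $r\mid\lambda^7h$. So $L(s,\psi_h)$ is entire. On $\Re s\ge\frac14$, the product of the missing Euler factors and its inverse are both $O(N(h)^\ep)$. For fixed $0<\delta<\frac14$, equation \eqref{eq:fe} and Stirling's formula therefore give
\begin{equation}\label{eq:reflect}
L(\tfrac12-\delta+it,\psi_h)\ll\big(N(h)^{1/2+\ep}(1+|t|)\big)^{2\delta}\,|L(\tfrac12+\delta+it,\psi_h)|.
\end{equation}

\subsection{The approximate functional equation}
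Let $1\ne q\in\cF$. The finite part of $\nu_{q,\omega}$ is $\chi_q$ times the finite part of $\xi$. The latter equals $1$ on primary elements and has conductor $r_\omega\in\{1,\lambda^2,\lambda^3\}$. Since $\chi_q(\lambda)=1$, the value $z_\omega=\nu_{q,\omega}((\lambda))$ does not depend on $q$. For the same reason, \eqref{eq:crt} shows that the root number in \eqref{eq:fe} is $\xi(q)\gamma(q)$ times a constant depending only on $\omega$. Set
\[
\rho(s)=\Big(\frac{|r_\omega|}\pi\Big)^s\,\frac{\Gamma(\frac{1+|\omega|}2+s)}{\Gamma(\frac{1+|\omega|}2)}\cdot\frac{1-z_\omega2^{-1/2}}{1-z_\omega2^{-1/2-s}}.
\]
Then $\Lambda_q(s)=|q|^s\rho(s)L(\frac12+s,\psi_q)$ is a constant multiple of $\Lambda(\frac12+s,\nu_{q,\omega})$, and
\begin{equation}\label{eq:fe2}
\Lambda_q(s)=\epsilon_\omega\xi(q)\gamma(q)\ov{\Lambda_q(-\ov s)},
\end{equation}
where $\epsilon_\omega$ has modulus $1$ and does not depend on $q$. Since $|\Gamma(s)|\le\Gamma(\Re s)$ for $\Re s>0$, the function $\rho$ is bounded by an absolute constant on $\Re s=1/\log M$ once $X>X_0(\omega)$.

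Let $H(z)=\int\phi(x)e^{zx}\,dx$. This function is even and entire, and it decays rapidly in vertical strips. It satisfies $H(0)=1$, $|H(z)|\le e^{|\Re z|}$, and
\begin{equation}\label{eq:P}
P(x)=\frac1{2\pi i}\int_{(1)}e^{-xz}H(z)\frac{dz}z.
\end{equation}
For \emph{every} $q\ne0$, define
\[
\cA(q)=\sum_m\frac{\psi_q(m)}{|m|}V\Big(\frac{N(m)}{|q|}\Big),\qquad V(x)=\frac1{2\pi i}\int_{(1)}x^{-s}\rho(s)H(s\log M)\frac{ds}s.
\]
Moving the contour to $\Re s=1/\log M$, to $\Re s=A$, or to $\Re s=-\frac14$, we find for $x\ge1/X$ and $\ell\ge0$ that
\begin{equation}\label{eq:V}
x^\ell V^{(\ell)}(x)\ll(1+x/M)^{-A},\qquad V(x)=1+O((Mx)^{1/4}).
\end{equation}

\begin{lemma}\label{lem:afe}
If $1\ne q\in\cF$, then $L(\frac12,\psi_q)=\cA(q)+\epsilon_\omega\xi(q)\gamma(q)\ov{\cA(q)}$.
\end{lemma}

\begin{proof}
We have $\cA(q)=\frac1{2\pi i}\int_{(1)}\Lambda_q(s)H(s\log M)\frac{ds}s$. Move the contour to $\Re s=-1$, passing the residue $L(\frac12,\psi_q)$, and apply \eqref{eq:fe2}.
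\end{proof}

Finally, we record that
\begin{equation}\label{eq:beta}
\cA(q)\cM(q)=\sum_n\beta_{|q|}(n)\chi_n(q),\qquad\beta_y(n)=\frac{\xi(n)}{|n|}\sum_{bm=n}\mu(b)P_bV\Big(\frac{N(m)}y\Big).
\end{equation}

\section{Twisted sums of quartic Gauss sums}

Let $\cW$ be the set of smooth $w$ supported in $[\frac14,1]$ with $|w^{(\ell)}|\le1$ for $0\le\ell\le10$. We shall bound
\[
G(k,Z)=\sup_{w\in\cW,\ 0<Y\le Z}\Big|\sum_ng_k(n)w\Big(\frac{N(n)}Y\Big)\Big|.
\]
Trivially $G(k,Z)\ll Z$, and the sum is empty if $Y<1$. We begin with a standard estimate.

\begin{lemma}[Mean square of $L$-functions]\label{lem:L}
Fix $0<\delta<\frac14$. For $Q\ge1$ and $t\in\R$,
\[
\sum_{\substack{0<N(h)\le Q\\ h\text{ not exceptional}}}|L(\tfrac12+\delta+it,\psi_h)|^2\ll_\delta Q^{1+\ep}(1+|t|)^2.
\]
\end{lemma}

\begin{proof}
Write $s=\frac12+\delta+it$, and let $\|\cdot\|$ be the $\ell^2$ norm over these $h$. The quantity $B=\sup_t\|L(s,\psi_h)\|/(1+|t|)$ is finite by the convexity bound. For $Y\ge1$, Mellin inversion and a contour shift give
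\[
L(s,\psi_h)=\sum_n\frac{\psi_h(n)}{N(n)^s}e^{-N(n)/Y}-\frac1{2\pi i}\int_{(-2\delta)}L(s+z,\psi_h)\Gamma(z)Y^z\,dz.
\]
To bound the squared norm of the sum, extend it to all $h\in\Z[i]$ with weight $e^{-\pi N(h)/Q}$ and open the square. By Lemma~\ref{lem:poisson} the result is
\[
\ll Q\sum_{n_1\sim n_2}N(n_1n_2)^{-1/2-\delta}+\Big(\sum_ne^{-N(n)/Y}\Big)^2\ll Q+Y^2.
\]
For the integral, use \eqref{eq:reflect} and Minkowski's inequality. Altogether,
\[
\|L(s,\psi_h)\|\ll Q^{1/2}+Y+\Big(\frac{Q^{1/2+\ep}(1+|t|)}Y\Big)^{2\delta}(1+|t|)B.
\]
Take $Y=CQ^{1/2+\ep}(1+|t|)$ with $C$ a large constant. Then $B\le O(Q^{1/2+\ep})+B/2$.
\end{proof}

\begin{lemma}[Mean square of Gauss sums]\label{lem:mean}
For $Z\ge1$ we have
\[
\sum_{N(k)\le Z^{2/3}}G(k,Z)^2\ll Z^{2+\ep}.
\]
\end{lemma}

\begin{proof}
Put $K=Z^{2/3}$ and $Q=Z^2/K=Z^{4/3}$.

\emph{Removing the supremum.} Fix a smooth $w_0$ supported in $[\frac1{16},2]$ and equal to $1$ on $[\frac18,1]$. Let $w_t(x)=w_0(x)x^{-it}$. If $w\in\cW$ and $Y/2<Y'\le Y$, Mellin inversion gives $w(x/Y')=\int_\R c(t)w_t(x/Y)\,dt$ with $c(t)\ll(1+|t|)^{-10}$. We need only the $O(\log 2Z)$ values $Y=Z,Z/2,Z/4,\dots$ that are at least $1$. By Cauchy--Schwarz, it suffices to prove that
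\begin{equation}\label{eq:T}
T:=\sum_ke^{-\pi N(k)/K}\Big|\sum_ng_k(n)w_t\Big(\frac{N(n)}Y\Big)\Big|^2\ll Z^{2+\ep}(1+|t|)^6\qquad(1\le Y\le Z).
\end{equation}

\emph{Poisson summation.} Open the square and write $n_1=dm_1$ and $n_2=dm_2$, with $dm_1m_2$ squarefree. The character $\chi=\ov{\chi_{m_1}}\chi_{m_2}$ is primitive modulo $m_1m_2$. By \eqref{eq:twist},
\[
g_k(n_1)\ov{g_k(n_2)}=\xi(m_1)\ov{\xi(m_2)}\,\gamma(m_1)\ov{\gamma(m_2)}\,\chi(dd^*)\,\chi(k)\mathbf 1_{(k,d)=1}.
\]
M\"obius inversion and Lemma~\ref{lem:poisson} give
\[
\sum_{(k,d)=1}\chi(k)e^{-\pi N(k)/K}=\frac{K\tau_{m_1m_2}(1,\chi)}{N(m_1m_2)}\sum_{f\mid d}\frac{\mu(f)\chi(f)}{N(f)}\sum_l\ov{\chi(l)}\exp\Big(-\frac{\pi KN(l)}{N(fm_1m_2)}\Big).
\]
The Gauss sums now cancel. Indeed, \eqref{eq:crt} gives
\[
\gamma(m_1)\ov{\gamma(m_2)}\tau_{m_1m_2}(1,\chi)=\theta(m_1,m_2)|m_1m_2|,\qquad\theta(m_1,m_2)=\ov{\chi_{m_1}(-m_2)}\chi_{m_2}(m_1).
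\]
By \eqref{eq:rec}, $\theta$ is a sign depending only on $\chi_{m_1}(-1)$ and $\chi_{m_2}(-1)$.

The term $l=0$ occurs only for $m_1=m_2=1$, and contributes $O(KZ)$ to $T$. For $l\ne0$, put $h=ldd^*/f$. Then
\[
\chi(dd^*f)\ov{\chi(l)}=\chi_{m_1}(h)\ov{\chi_{m_2}(h)},\qquad\frac{N(l)}{N(fm_1m_2)}=\frac{N(h)}{N(n_1n_2)},
\]
the first identity because $\chi(dd^*)$ is real. Since $d\mid h$, these characters enforce $(m_1m_2,d)=1$. Also, $h$, $d$, and $f$ determine $l$. Hence
\begin{equation}\label{eq:T2}
T\ll KZ+K\sum_{h\ne0}N(h)^\ep\max_{d\mid h}|R(d,h)|,
\end{equation}
where, with $Y_d=Y/N(d)$,
\begin{gather*}
R(d,h)=\frac1{Y_d}\sum_{m_1,m_2}\mu^2(m_1m_2)\theta(m_1,m_2)\psi_h(m_1)\ov{\psi_h(m_2)}\,U\Big(\frac{N(m_1)}{Y_d},\frac{N(m_2)}{Y_d}\Big),\\
U(x_1,x_2)=\frac{w_t(x_1)\ov{w_t(x_2)}}{\sqrt{x_1x_2}}\exp\Big(-\frac{\pi KN(h)}{Y^2x_1x_2}\Big).
\end{gather*}

\emph{The dual sums.} The function $U$ is supported in $[\frac1{16},2]^2$. Its derivatives of order at most $3$ in each variable are $O(\Delta_h)$, where $\Delta_h=(1+|t|)^6e^{-N(h)/(2Q)}$. For exceptional $h$ we use the trivial bound $R(d,h)\ll Z\Delta_h$.

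Suppose $h$ is not exceptional. The sign $\theta$ is a fixed linear combination of the four functions $\chi_{m_1}(\pm1)\chi_{m_2}(\pm1)$. Mellin inversion in both variables therefore leads to the series
\[
\sum_{m_1,m_2}\frac{\mu^2(m_1m_2)\psi(m_1)\ov{\psi'(m_2)}}{N(m_1)^{s_1}N(m_2)^{s_2}}=\prod_p\Big(1+\frac{\psi(p)}{N(p)^{s_1}}+\frac{\ov{\psi'(p)}}{N(p)^{s_2}}\Big),\qquad\psi,\psi'\in\{\psi_h,\psi_{-h}\}.
\]
This is $L(s_1,\psi)L(s_2,\ov{\psi'})$ times an Euler product that is holomorphic and $O_\delta(1)$ for $\Re s_1,\Re s_2\ge\frac12+\delta$. Moving both contours to real part $\frac12+\delta$ gives
\[
R(d,h)\ll_\delta Z^{2\delta}\Delta_h\sum_\pm\Big(\int_\R\frac{|L(\frac12+\delta+iy,\psi_{\pm h})|}{(1+|y|)^3}\,dy\Big)^2.
\]
Take $\delta$ small in terms of $\ep$. Sum over $h$ in dyadic ranges, using Minkowski's inequality and Lemma~\ref{lem:L}. Then \eqref{eq:T2} becomes
\[
T\ll Z^\ep(1+|t|)^6K\,(Z+ZQ^{1/4}+Q).
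\]
Since $ZQ^{1/4}=Q$ and $KQ=Z^2$, this is \eqref{eq:T}.
\end{proof}

\begin{prop}[Amplification by fourth powers]\label{prop:gauss}
For $1\le K\le Z^{2/3}$,
\[
\sum_{0<N(k)\le K}G(k,Z)^2\ll Z^{11/6+\ep}K^{1/4}.
\]
\end{prop}

\begin{proof}
Take any $j$, and sort the sum defining $G(k,Z)$ by $d=(n,j)$. Then $n=dm$ with $(m,j/d)=1$. By \eqref{eq:twist},
\[
g_k(dm)\mathbf 1_{(m,j/d)=1}=g_k(d)g_{k'}(m),\qquad k'=kdd^*(j/d)^4.
\]
Hence $G(k,Z)\le\sum_{d\mid j}G(k',Z)$. Square this, and sum over $0<N(k)\le K$ and over the $\gg J$ values of $j$ with $N(j)\le J:=(Z^{2/3}/K)^{1/4}$. Every $k'$ has $0<N(k')\le Z^{2/3}$ and arises from $O(Z^\ep)$ triples $(k,j,d)$. Lemma~\ref{lem:mean} thus gives $J\sum_kG(k,Z)^2\ll Z^{2+\ep}$.
\end{proof}

\begin{corollary}\label{cor:gauss}
For non-zero $k$ and $r$, $Y>0$, and $w\in\cW$,
\[
\sum_{(n,r)=1}g_k(n)w\Big(\frac{N(n)}Y\Big)\ll N(r)^\ep\,Y^{11/12+\ep}N(k)^{1/8}.
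\]
\end{corollary}

\begin{proof}
We have $G(k,Z)\ll Z^{11/12+\ep}N(k)^{1/8}$, by Proposition~\ref{prop:gauss} if $N(k)\le Z^{2/3}$ and trivially otherwise. By M\"obius inversion and \eqref{eq:twist}, the sum is at most $\sum_{d\mid r}G(kdd^*,Y/N(d))$ in absolute value. The resulting power of $N(d)$ is negative, since $\frac14<\frac{11}{12}$.
\end{proof}

\section{The second moment}\label{sec:second}

We prove Proposition~\ref{prop:second}. By Lemma~\ref{lem:afe} and positivity, its left side is at most $4\cS$, where
\[
\cS=\sum_{q\in\Z[i]}F\Big(\frac{N(q)}X\Big)|\cA(q)\cM(q)|^2.
\]
Open the square and apply Lemma~\ref{lem:poisson} to the character $\chi=\chi_{b_1m_1}\ov{\chi_{b_2m_2}}$ modulo $r=b_1m_1b_2m_2$. This gives
\begin{equation}\label{eq:S}
\cS=X\sum_{b_1,b_2,m_1,m_2}\mu(b_1)\mu(b_2)P_{b_1}P_{b_2}\,\xi(b_1m_1)\ov{\xi(b_2m_2)}\sum_k\frac{\tau_r(k,\chi)}{|r|^3}\,\Psi,
\end{equation}
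where, the weight being radial,
\[
\Psi=\int_\C F(N(z))\,V\Big(\frac{N(m_1)}{|z|\sqrt X}\Big)\ov{V\Big(\frac{N(m_2)}{|z|\sqrt X}\Big)}e(-vz)\,d^2z,\qquad v=\frac{|k|\sqrt X}{|r|}.
\]

\subsection{The zero frequency}
All constants in this subsection are absolute, for $X>X_0(\omega)$. In the notation \eqref{eq:beta}, the terms with $k=0$ contribute
\[
\ll X\sup_{\sqrt X/2\le y\le\sqrt X}\ \sum_{n_1\sim n_2}|\beta_y(n_1)\beta_y(n_2)|.
\]
Write $n=aj^4$ with $a$ free of fourth powers. By Cauchy--Schwarz, the last sum is
\[
\sum_a\Big(\sum_j|\beta_y(aj^4)|\Big)^2\ll\sum_{a,j}N(j)^2|\beta_y(aj^4)|^2=:\|\beta_y\|_*^2.
\]
It remains to show that $\|\beta_y\|_*\ll1$. Put $s=z/\log M$ and $s'=z'/\log M$. By \eqref{eq:P} and the definition of $V$,
\begin{equation}\label{eq:betaint}
\beta_y(n)=\frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}\sigma_{s,s'}(n)\,y^s\rho(s)H(z)H(z')\frac{dz\,dz'}{zz'},
\end{equation}
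where
\[
\sigma_{s,s'}(n)=\frac{\xi(n)}{|n|}\sum_{bm=n}\frac{\mu(b)}{N(b)^{s'}N(m)^{s}}.
\]
This function is multiplicative. For $\ell\ge1$ we have $|\sigma_{s,s'}(p^\ell)|\le D_pN(p)^{-\ell/2}$, where
\[
D_p=|N(p)^{-s}-N(p)^{-s'}|\le N(p)^{-1/\log M}\min\Big(2,\frac{T\log N(p)}{\log M}\Big),\qquad T=1+|z-z'|.
\]
Consequently
\[
\|\sigma_{s,s'}\|_*^2\le\prod_p\Big(1+\frac{D_p^2}{N(p)}+O\Big(\frac1{N(p)^2}\Big)\Big)\ll\exp\Big(\sum_p\frac{D_p^2}{N(p)}\Big)\ll T^4.
\]
The last step uses Mertens' estimates: the primes with $M^{1/T}<N(p)\le M$ contribute at most $4\log T+O(1)$ to the sum, and the others contribute $O(1)$.

In \eqref{eq:betaint} we have $|y^s|\le e^{500}$ and $\rho(s)\ll1$, and $H$ decays rapidly. Minkowski's inequality gives $\|\beta_y\|_*\ll1$. The zero frequency therefore contributes $O(X)$, with an absolute constant.

\subsection{The non-zero frequencies}
For $k\ne0$ we have $X\Psi/N(r)=v^2\Psi/N(k)$. Regard $v^2\Psi$ as a function of $x=N(m_1)$, so that $v$ is proportional to $x^{-1/2}$. Integration by parts in $z$ and \eqref{eq:V} give
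\[
\Big(x\frac{d}{dx}\Big)^\ell(v^2\Psi)\ll(1+v)^{-A}\Big(1+\frac{N(m_1)}{M\sqrt X}\Big)^{-A}\Big(1+\frac{N(m_2)}{M\sqrt X}\Big)^{-A}.
\]
Insert a smooth dyadic partition of unity in $N(m_1)$. Since $N(b_1b_2)\le M^2$, the ranges $N(m_1)>M^2\sqrt X$, $N(m_2)>M^2\sqrt X$, and $N(k)>M^5$ are negligible. The remaining terms of \eqref{eq:S} contribute
\begin{equation}\label{eq:off}
\ll\log X\sum_{\substack{N(b_1),N(b_2)\le M\\N(m_2)\le M^2\sqrt X}}\ \sum_{0<N(k)\le M^5}\frac1{N(k)}\sup_{\substack{w\in\cW\\Y\le4M^2\sqrt X}}\Big|\sum_{m_1}\xi(m_1)\frac{\tau_r(k,\chi)}{|r|}w\Big(\frac{N(m_1)}Y\Big)\Big|.
\end{equation}

Write $m_1=am$, where $a\mid(kb_1b_2m_2)^\infty$ and $(m,kb_1b_2m_2)=1$. Then $r=r'm$ and $\chi=\chi'\chi_m$, with $r'=ab_1b_2m_2$ and $\chi'=\chi_{ab_1}\ov{\chi_{b_2m_2}}$. By \eqref{eq:rec},
\[
\chi'(m)\chi_m(r')=\chi_m(\pm a^2b_1^2),
\]
where the sign does not depend on $m$. This value is real, so \eqref{eq:crt} gives
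\[
\xi(m)\frac{\tau_r(k,\chi)}{|r|}=\frac{\tau_{r'}(k,\chi')}{|r'|}\,g_{\pm ka^2b_1^2}(m).
\]
The first factor on the right does not depend on $m$, and by \eqref{eq:taubound} its modulus is at most $|k|$. By Corollary~\ref{cor:gauss}, the sum over $m$ is
\[
\ll X^\ep|k|\Big(\frac Y{N(a)}\Big)^{11/12}N(ka^2b_1^2)^{1/8}\ll X^\ep N(k)^{5/8}Y^{11/12}M^{1/4}.
\]
There are $O(X^\ep)$ choices of $a$. Hence \eqref{eq:off} is
\[
\ll X^\ep\cdot M^4\sqrt X\cdot M^{25/8}\cdot(M^2\sqrt X)^{11/12}M^{1/4}\ll X^{23/24+\ep}M^{10}=o(X).
\]
This proves Proposition~\ref{prop:second}.\qed

\section{The first moment}\label{sec:first}

We prove Proposition~\ref{prop:first} by treating the two terms of Lemma~\ref{lem:afe} in turn.

\subsection{The main term}
Let $\Phi$ be smooth, radial, and supported in $\frac12\le|z|\le1$, with derivatives of order at most $3$ bounded by $1$. We claim that
\begin{equation}\label{eq:sieve}
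\sum_{q\in\cF}\chi_n(q)\Phi\Big(\frac q{\sqrt X}\Big)=\kappa(n)X\widehat\Phi(0)+O(X^{1/2}N(n)^{1/4+\ep}),
\end{equation}
where
\[
\kappa(n)=\mathbf 1_{n\sim1}\cdot\frac{\varphi(n)}{128N(n)}\prod_{p\nmid n}\Big(1-\frac1{N(p)^2}\Big).
\]
To see this, detect $q\equiv1\pmod{\lambda^7}$ with the $64$ characters modulo $\lambda^7$, and write $\mu^2(q)=\sum_{d^2\mid q}\mu(d)$. For each $d$, apply Lemma~\ref{lem:poisson} to the sum over $q/d^2$, with modulus $\lambda^7n$. The zero frequencies add up to the stated main term. The error for a given $d$ is $O(N(n)^{1/2+\ep})$. It is also $O(X/N(d)^2)$, since this bounds both the sum and its zero frequency. Summing the smaller of these two bounds over $d$ gives \eqref{eq:sieve}.

Now expand $\cA(q)\cM(q)$ by \eqref{eq:beta}. By \eqref{eq:V}, the terms with $N(n)>M^3\sqrt X$ are negligible, and the derivatives of $z\mapsto F(N(z))\beta_{|z|\sqrt X}(n)$ are $O(N(n)^{-1/2+\ep})$. So \eqref{eq:sieve} gives
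\[
\sum_{q\in\cF}F\Big(\frac{N(q)}X\Big)\cA(q)\cM(q)=X\int_\C F(N(z))\sum_j\kappa(j^4)\beta_{|z|\sqrt X}(j^4)\,d^2z+O(X^{7/8+\ep}M^{9/4}).
\]
For fixed $b$, $m$, and $z\neq0$, we have $P_b\to\frac12$ and $V(N(m)/(|z|\sqrt X))\to1$ as $X\to\infty$. Hence $\beta_{|z|\sqrt X}(n)\to\frac12\mathbf 1_{n=1}$ for each fixed $n$. The terms of the sum over $j$ are $O(N(j)^{-2+\ep})$, so dominated convergence applies. The right side is therefore $(C_1+o(1))X$, with
\[
C_1=\frac\pi2\kappa(1)\int_0^\infty F(x)\,dx>0.
\]

\subsection{The dual sum}
For $q\equiv1\pmod{\lambda^7}$, reciprocity gives
\[
\xi(q)\gamma(q)\ov{\psi_q(m)}\psi_q(b)=\ov{\xi(m)}\xi(b)\,g_{b^3m}(q).
\]
This vanishes unless $q$ is squarefree, so no sieve is needed. We detect the congruence by \eqref{eq:detect}. By \eqref{eq:V}, the weight $x\mapsto F(x)\ov{V(N(m)/\sqrt{xX})}$ is a bounded multiple of an element of $\cW$, and the terms with $N(m)>M^2\sqrt X$ are negligible. Up to a negligible error, we obtain
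\[
\sum_{q\in\cF}F\Big(\frac{N(q)}X\Big)\xi(q)\gamma(q)\ov{\cA(q)}\cM(q)\ll\sum_\eta\sum_{N(b)\le M}\frac1{|b|}\sum_{N(m)\le M^2\sqrt X}\frac{G(\eta b^3m,X)}{|m|}.
\]
Apply Cauchy--Schwarz in $m$, and then Proposition~\ref{prop:gauss} with $K=8M^5\sqrt X\le X^{2/3}$. The right side is
\[
\ll M^{1/2}X^{11/12+\ep}(M^5\sqrt X)^{1/8}=X^{47/48+\ep}M^{9/8}=o(X).
\]
This proves Proposition~\ref{prop:first}.\qed

\section{Final density computation}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Cauchy--Schwarz and Propositions~\ref{prop:first} and~\ref{prop:second}, for $X>X_0(\omega)$ we have
\[
\sum_{\substack{q\in\cF\\L(1/2,\nu_{q,\omega})\ne0}}F\Big(\frac{N(q)}X\Big)\ge\frac{(C_1X/2)^2}{C_2X}=\frac{C_1^2}{4C_2}X.
\]
Every $q$ counted here has $N(q)\le X$, and there are at most $9X$ Gaussian integers of norm at most $X$. We may take $c=C_1^2/(36C_2\max F)$, which does not depend on $\omega$.
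\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Let $1\ne q\in\cF$ and $E=E^{(q)}$. We recall two facts from the theory of complex multiplication; see \cite[Chapter II]{Sil94} and \cite[Chapter 18]{IR90}. First, the Frobenius at $p\nmid q$ acts on the torsion prime to $p$ as multiplication by $\ov{\chi_p(q)}\,p$. Second, $L(s,E_{/\Q(i)})=L(s,\nu_{q,1})L(s,\ov{\nu_{q,1}})$ in the analytic normalization. By Theorem~\ref{thm:main} and the Coates--Wiles theorem, $E(\Q(i))$ is thus finite for $\gg X$ such $q$ with $N(q)\le X$.

For these $q$, the group $E(\Q(i))$ is a finite submodule of $E_{\mathrm{tors}}\simeq\Q(i)/\Z[i]$, so it equals $E[r]$ for some $r$. It contains $E[\lambda]=\{O,(0,0)\}$. It does not contain $E[2]$, because $q$ is not a square.

Suppose a primary prime $p_0$ divides $r$. The Frobenius action and reciprocity give $\chi_q(n)\equiv n\pmod{p_0}$ for all $n$ coprime to $qp_0$. The fourth roots of unity are distinct modulo $p_0$, so this forces $N(p_0)=5$ and, as $\chi_q$ is primitive, $q=p_0$. That contradicts $N(q)\equiv1\pmod{16}$. Hence $E(\Q(i))=E[\lambda]\simeq\Z/2\Z$.
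\end{proof}

\end{document}
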